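\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\mm{{\mathfrak m}}
\def\e{{\varepsilon}}
\def\om{{\omega}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Regularity of toric surfaces]{The Eisenbud--Goto bound for toric surfaces\\ whose polygon has at most four vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of lattice points in the plane defines a projective toric surface, which in general is neither normal nor locally Cohen--Macaulay. We prove the Eisenbud--Goto regularity bound for every such surface whose polygon is a triangle or a quadrilateral. There is no condition on the singularities, the degree, the codimension or the characteristic, and the bound is sharp. The proof bounds the degrees of the holes of the semigroup by applying Sperner's argument to a polyhedron of flows.
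\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $A$ a finite subset of $\ZZ^2$ whose differences generate $\ZZ^2$. Let
$$R=k\big[x^\alpha y^\beta t\mid(\alpha,\beta)\in A\big],$$
graded by the exponent of $t$. Then $R$ is the homogeneous coordinate ring of a toric surface $X\subseteq\PP^{|A|-1}$. The codimension of $X$ is $c=|A|-3$. Its degree $d$ is the normalized area (twice the Euclidean area) of the convex hull $P$ of $A$. These rings are the two-dimensional counterparts of the coordinate rings of projective monomial curves.

A basic problem is to estimate the Castelnuovo--Mumford regularity $\reg(R)$ in terms of $A$. The conjecture of Eisenbud and Goto \cite{EG} predicts that
$$\reg(R)\le d-c.$$
For curves, the corresponding inequality is a theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}. For monomial curves there is a combinatorial proof by Nitsche \cite{Ni2}. There are also finer estimates, such as those of Lam and Trung \cite{LT}, who read the regularity from the monomials of the finite Macaulayfication that are missing from the ring.

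In higher dimension the conjecture is false, as McCullough and Peeva showed \cite{MP}. It holds for smooth surfaces in characteristic zero \cite{Laz}, but it fails for singular surfaces \cite{HK}. The toric case, stressed by Sturmfels \cite{St}, is open; see \cite{CH} for a recent account. It is known in codimension two \cite{PS} and for several classes of varieties whose polytope is a simplex: the smooth ones \cite{HH}, the seminormal ones \cite{Ni1}, those with $d\le c+2$ \cite{HS}, and those of dimension at least three with one singular point \cite{GGG}. These results restrict either the singularities or the numerical invariants of the variety. Our main result restricts only the number of vertices of $P$.
\smallskip

\noindent{\bf Theorem \ref{main}.} {\em If $P$ has at most four vertices, then $\reg(R)\le d-c$.}
\smallskip

The hypothesis means that the normalization of $X$ has Picard number at most two. Apart from the vertices, the points of $A$ may be placed anywhere in $P$. Thus $X$ may be non-normal along all of its invariant curves, and $R$ need not have a finite Macaulayfication. Equality occurs for all $c\ge3$ and $d\ge c+2$ (Example \ref{sharp}).

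The theorem can also be read as a statement about sumsets. Let $nA$ be the sum of $n$ copies of $A$, and let $\langle A-v\rangle$ be the monoid generated by $A-v$.
\smallskip

\noindent{\bf Corollary \ref{sumset}.} {\em Assume that $P$ has at most four vertices. For all $n\ge d-|A|+3$, the number $|nA|$ is given by the Hilbert polynomial of $R$, and
$$nA=\bigcap_{v}\big(nv+\langle A-v\rangle\big),$$
where $v$ runs over the vertices of $P$.}
\smallskip

Earlier thresholds for these two properties, valid in every dimension, can be found in \cite{CG,GSW}. The link with the Eisenbud--Goto conjecture is pointed out in \cite{GSW}.

In Section 1 we reduce the conjecture, for an arbitrary toric surface, to a bound on the degrees of certain holes of the semigroup of $R$. In Section 2 we prove a statement about walks in a directed graph whose arcs carry three weights. In Section 3 we attach to a hole a graph with $d-c$ vertices and apply this statement.

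Several ingredients are classical. Treating lattice points as walks on residue classes goes back to Gomory \cite{Go}. Counting residue classes is how Hoa and St\"uckrad \cite{HS} bound the reduction number in the simplicial case. The ordering in Lemma \ref{order} is that of Lambert \cite{La}; see also \cite{DGS}. Labelling lattice points by a violated inequality is due to Scarf \cite{Sc}.

We do not prove the conjecture for all toric surfaces. The results of Sections 1 and 2 put no condition on $P$, but our construction of the graph does not cover polygons with five or more vertices (Remark \ref{five}).

\section{Holes}

In this section $P$ is an arbitrary lattice polygon. We identify $A$ with $A\times\{1\}\subset\ZZ^3$ and write $\deg x$ for the last coordinate of $x\in\RR^3$. Then $A$ generates the group $\ZZ^3$. Let $S$ be the monoid and $C$ the real cone generated by $A$, so that $R=k[S]$.

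Let $\mm$ be the maximal graded ideal of $R$, and put $a_i(R)=\sup\{n\mid H^i_\mm(R)_n\ne0\}$. Since $R$ is a domain of dimension three,
$$\reg(R)=\max\{a_1(R)+1,\ a_2(R)+2,\ a_3(R)+3\}.$$
The last two terms are controlled by a hyperplane section. This is well known, and we include the argument.

\begin{lem}\label{top}
We have $a_i(R)+i\le d-c$ for $i=2,3$.
\end{lem}

\begin{proof}
If $c=0$, then $R$ is a polynomial ring and there is nothing to prove. Assume that $c\ge1$. We may assume that $k$ is algebraically closed.

Let $h$ be a general linear form. By Bertini's theorem, $h$ cuts out on $X$ an integral nondegenerate curve of degree $d$ in $\PP^{c+1}$. By \cite{GLP}, the coordinate ring of such a curve has regularity at most $d-c$. This ring is the quotient of $R/hR$ by an ideal of finite length. Hence $H^j_\mm(R/hR)_n=0$ for $j\ge1$ and $n+j>d-c$.

Consider the exact sequence
$$H^{i-1}_\mm(R/hR)_{n+1}\to H^i_\mm(R)_n\to H^i_\mm(R)_{n+1}.$$
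For $i=2,3$ and $n+i>d-c$, the second map is injective. Since $H^i_\mm(R)$ vanishes in large degrees, we get $H^i_\mm(R)_n=0$ for these $n$.
\end{proof}

We call $b\in\ZZ^3$ a {\em maximal hole} if $b\notin S$ and $b+A\subseteq S$.

\begin{lem}\label{hole}
Every maximal hole lies in $C$. Moreover, $a_1(R)$ is the largest degree of a maximal hole, and $a_1(R)=-\infty$ if there is none.
\end{lem}

\begin{proof}
Let $b$ be a maximal hole. Let $f$ be a linear form which is nonnegative on $C$ and vanishes on a facet of $C$. Choose $a\in A$ in that facet. Then $f(b)=f(b+a)\ge0$. Hence $b\in C$.

Put $\widetilde S=\bigcap_{a\in A}(S-\NN a)$. The \v{C}ech complex gives $H^1_\mm(R)\cong k[\widetilde S]/k[S]$. Every maximal hole belongs to $\widetilde S\setminus S$. Conversely, the degrees of the elements of $\widetilde S\setminus S$ are bounded above. Since $\widetilde S+A\subseteq\widetilde S$, an element of $\widetilde S\setminus S$ of largest degree is a maximal hole.
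\end{proof}

The two lemmas give the following criterion.

\begin{prop}\label{criterion}
We have $\reg(R)\le d-c$ if and only if every maximal hole has degree at most $d-c-1$.
\end{prop}

\section{Walks with three weights}

Let $\Gamma$ be a finite directed graph, possibly with loops and multiple arcs. Fix two distinct vertices $*$ and $z$, and assume that no arc enters $*$. Suppose that every arc has a weight $\om=(\om_0,\om_1,\om_2)\in\NN^3$.

Walks and paths are always directed, and a path has no repeated vertex. For a walk $p$, we denote by $\len(p)$ the number of its arcs and by $\om(p)$ the sum of their weights. We order $\NN^3$ componentwise. We write $\e_0,\e_1,\e_2$ for the unit vectors and $|m|=m_0+m_1+m_2$ for $m\in\NN^3$.

An {\em ear} of a path $p$ is a path $\eta$ of positive length which begins at a vertex of $p$, ends at a later vertex of $p$, and has no arc and no inner vertex on $p$. We denote by $\eta^\circ$ the part of $p$ between the two ends of $\eta$.

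\begin{prop}\label{walks}
Let $m\in\NN^3$. Assume that
\begin{enumerate}[\indent\rm(a)]
\item no walk from $*$ to $z$ has weight $\le m$;
\item for $i=0,1,2$, some walk from $*$ to $z$ has weight $\le m+\e_i$.
\end{enumerate}
Let $n$ be the number of vertices of $\Gamma$ other than $*$. Then there are a path $p$ from $*$ to $z$, two distinct indices $s,t\in\{0,1,2\}$ and two ears $\eta_s,\eta_t$ of $p$ such that
\begin{align}
|m|+3&\le|\om(p)|+\sum_{i\in\{s,t\}}\big(\om_i(\eta_i)-\om_i(\eta_i^\circ)\big),\label{weight}\\
\len(p)+\len(\eta_s)+\len(\eta_t)&\le n+2.\label{length}
\end{align}
\end{prop}

\begin{proof}
{\em Step 1: the polyhedron of flows.}
Let $Q$ be the polyhedron of nonnegative real functions on the arcs whose net outflow is $1$ at $*$, $-1$ at $z$, and $0$ at all other vertices. By flow decomposition, the vertices of $Q$ are the paths from $*$ to $z$, and the recession cone of $Q$ is generated by the directed cycles. Each $\om_i$ extends to a linear function which is nonnegative on $Q$.

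Let $F$ be a bounded face of $Q$, and let $H_F$ be the union of the paths which are vertices of $F$. Then $H_F$ has no directed cycle. The affine hull of $F$ is a translate of the space of real circulations on $H_F$. Therefore $\dim F$ is the cycle rank of $H_F$, that is, the number of arcs minus the number of vertices plus one.

The complex $B$ of bounded faces of $Q$ is contractible. This is clear if $Q$ is bounded. Otherwise, truncate $Q$ by putting a large upper bound on the sum of the coordinates. The result is a polytope with one new facet, and $B$ consists of its faces disjoint from that facet. The faces of a polytope which are disjoint from a given nonempty proper face form a contractible complex \cite[Lemma 4.18]{MS}.

We also need the following fact.
\begin{equation}\label{connect}
\parbox{0.82\textwidth}{Any two vertices of $Q$ with $\om_i\le m_i$ are joined by an edge path in $B$ all of whose vertices satisfy $\om_i\le m_i$.}
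\end{equation}
Indeed, a vertex which does not minimize $\om_i$ has an edge along which $\om_i$ strictly decreases. This edge is bounded because $\om_i\ge0$ on $Q$. So we can descend from both vertices to the face on which $\om_i$ is minimal. The vertices of this face are connected by its bounded edges.

\smallskip
{\em Step 2: three paths in one face.}
By (a), every vertex $q$ of $Q$ satisfies $\om_i(q)\ge m_i+1$ for some $i$. Choose one such $i$ and call it the label of $q$. Deleting cycles from the walks in (b), we obtain vertices $q_0,q_1,q_2$ with $\om(q_i)\le m+\e_i$. The label of $q_i$ must be $i$.

If $\{i,j,l\}=\{0,1,2\}$, then \eqref{connect} joins $q_j$ to $q_l$ by an edge path on which the label $i$ does not occur. These three edge paths form a loop in $B$.

Triangulate the two-dimensional faces of $B$ without adding vertices. Suppose that no triangle carries all three labels. Then the labels define a simplicial map from the $2$-skeleton of $B$ to the boundary of a triangle, and our loop goes exactly once around that boundary. This is impossible, because the $2$-skeleton of $B$ is simply connected.

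Hence some bounded two-dimensional face has three distinct vertices $p_0,p_1,p_2$ with
\begin{equation}\label{violate}
\om_i(p_i)\ge m_i+1,\qquad i=0,1,2.
\end{equation}
By Step 1, the graph $H=p_0\cup p_1\cup p_2$ has no directed cycle, and its cycle rank is at most two.

\smallskip
{\em Step 3: the shape of $H$.}
Call an arc of $H$ shared if it lies on at least two of the paths $p_i$. Any two shared arcs lie on a common $p_i$. Since $H$ has no directed cycle, the shared arcs are totally ordered by reachability. Joining consecutive ones along a common $p_i$, and extending at both ends, we obtain a path $p$ in $H$ from $*$ to $z$ which contains all shared arcs.

The arcs of $p_i$ which are not on $p$ split into ears of $p$. An arc of $H$ which is not on $p$ is not shared, so it belongs to exactly one of these ears. An ear $\eta$ adds $\len(\eta)$ arcs and at most $\len(\eta)-1$ vertices to $p$. Thus the cycle rank of $H$ is at least the total number of ears, with equality only if no two ears have a common inner vertex.

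At least two of the paths $p_i$, say $p_s$ and $p_t$, differ from $p$, and each of them contains an ear. Since the cycle rank is at most two, there are exactly two ears, $\eta_s\subseteq p_s$ and $\eta_t\subseteq p_t$. They have no common inner vertex, and the third path is $p$. Counting the vertices of $H$ other than $*$, we get
$$\len(p)+(\len(\eta_s)-1)+(\len(\eta_t)-1)\le n,$$
which is \eqref{length}.

For $i\in\{s,t\}$, the path $p_i$ arises from $p$ by replacing $\eta_i^\circ$ with $\eta_i$. Hence $\om_i(p_i)=\om_i(p)+\om_i(\eta_i)-\om_i(\eta_i^\circ)$. Adding the three inequalities \eqref{violate}, we obtain \eqref{weight}.
\end{proof}

\section{Regularity estimates}

From now on $P$ has at most four vertices. We keep the notation of Section 1 and fix a maximal hole $b$. By Lemma \ref{hole}, $b\in C$.

If $P$ is a triangle, let $v_0,v_1,v_2$ be its vertices. If $P$ is a quadrilateral, cut it along a diagonal. Name the vertices $v_0,v_1,v_2,w$ so that this diagonal joins $v_1$ to $v_2$ and $b$ lies in the cone generated by $v_0,v_1,v_2$.

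For $x\in\RR^3$ we write $x=x_0v_0+x_1v_1+x_2v_2$, and we identify $\NN^3$ with $\NN v_0+\NN v_1+\NN v_2$. Then $\deg x=x_0+x_1+x_2$ and $b_0,b_1,b_2\ge0$.

In the quadrilateral case, $w_1,w_2>0$ and $w_0=-\delta$ for some $\delta>0$. Define
$$y_i(x)=\min\Big\{x_i,\ x_i+\frac{w_i}{\delta}\,x_0\Big\},\qquad i=1,2.$$
Then
\begin{equation}\label{cells}
x=\begin{cases}
x_0v_0+y_1(x)v_1+y_2(x)v_2&\text{if }x_0\ge0,\\[2pt]
(-x_0/\delta)\,w+y_1(x)v_1+y_2(x)v_2&\text{if }x_0<0.
\end{cases}
\end{equation}
Hence $C=\{x\mid y_1(x)\ge0,\ y_2(x)\ge0\}$.

In the triangle case we put $\delta=0$ and $y_i(x)=x_i$. Then all points of $C$ have $x_0\ge0$, and whatever is said below about points with $x_0<0$ is void.

In both cases, every $a\in A$ satisfies $a_1,a_2\ge0$ and $-\delta\le a_0\le1$. Let
$$T=\{x\in\ZZ^3\mid-\delta\le x_0<1,\ \ 0\le y_1(x)<1,\ \ 0\le y_2(x)<1\},$$
and put $Z=T\setminus(A\cup\{0\})$.

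\begin{lem}\label{count}
The set $Z$ has $d-c-1$ elements, and each of them has degree $1$ or $2$.
\end{lem}

\begin{proof}
By \eqref{cells}, $T$ is the disjoint union of the sets of lattice points in the half-open parallelepipeds
$$[0,1)v_0+[0,1)v_1+[0,1)v_2\quad\text{and}\quad(0,1]w+[0,1)v_1+[0,1)v_2.$$
The second one is absent if $P$ is a triangle. The number of lattice points in each of them is the normalized area of the corresponding triangle. Thus $|T|=d$, and the nonzero elements of $T$ have degree $1$ or $2$. Finally, $0\in T$, and $A\cap T=A\setminus\{v_0,v_1,v_2\}$ has $c$ elements.
\end{proof}

Let $u\in C\cap\ZZ^3$ with $u_0\ge-\delta$. Subtract from $u$ the vector of $\NN^3$ with coordinates
$$\max\{0,\lfloor u_0\rfloor\},\quad\lfloor y_1(u)\rfloor,\quad\lfloor y_2(u)\rfloor.$$
The result belongs to $T$, and we denote it by $[u]$. If $u_0\ge0$, then the coordinates of $[u]$ are the fractional parts of those of $u$.

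A {\em step} is a pair $(x,a)\in T\times A$ such that $x_0\ge0$ or $a_0>0$. For a step we have $x+a\in C$ and $x_0+a_0\ge-\delta$. We say that the step leads from $x$ to $x'=[x+a]$ and has weight
$$\om=x+a-x'\in\NN^3.$$

\begin{lem}\label{step}
For a step $(x,a)$ leading to $x'$ with weight $\om$, the following hold.
\begin{enumerate}[\indent\rm(1)]
\item $|\om|=1+\deg x-\deg x'$.
\item $\om_0\le1$.
\item If $i\in\{1,2\}$ and $\om_i=0$, then $y_i(x')\ge y_i(x)$. The inequality is strict if $x_0<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows by taking degrees, and (2) follows from $x_0+a_0<2$.

For (3), note that $y_i(x')=y_i(x+a)-\om_i=y_i(x+a)$. The linear forms in the definition of $y_i$ are nonnegative at $a$, so $y_i(x+a)\ge y_i(x)$. Now let $x_0<0$, so that $a_0>0$. Then $y_i(x)=x_i+w_ix_0/\delta$. This number is strictly smaller than both $x_i+a_i$ and $x_i+a_i+w_i(x_0+a_0)/\delta$. Hence $y_i(x)<y_i(x+a)$.
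\end{proof}

\begin{lem}\label{order}
Let $u\in S$ with $u_0\ge0$. Then there is a sequence of steps leading from $0$ to $[u]$ with total weight $u-[u]$.
\end{lem}

\begin{proof}
Write $u$ as a sum of elements of $A$. Starting from $0$, we use each term once, according to the following rule. Let $x\in T$ be the current point.
\begin{itemize}
\item If $x_0<0$, use a term $a$ with $a_0>0$.
\item If $x_0\ge0$, use a term $a$ with $a_0<0$ if there is one left, and any remaining term otherwise.
\end{itemize}

We must show that a suitable term exists whenever $x_0<0$. A step with $\om_0>0$ has $x_0+a_0\ge1$, and therefore $x_0\ge0$ and $a_0>0$. By the rule, no term with negative $0$-th coordinate is left at that time. So all later points have nonnegative $0$-th coordinate.

Consequently, if the current point has $x_0<0$, then all previous steps had $\om_0=0$. The $0$-th coordinates of the unused terms then add up to $u_0-x_0>0$, and one of them is positive.

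The process therefore uses all terms and ends at a point $x\in T$ with $x_0\ge0$. The total weight is $u-x\in\NN^3$. Since the coordinates of $x$ lie in $[0,1)$, we have $x=[u]$.
\end{proof}

We can now bound the degree of the hole.

\begin{thm}\label{degree}
If $P$ has at most four vertices, then every maximal hole $b$ satisfies $\deg b\le d-c-1$.
\end{thm}

\begin{proof}
Put $z=[b]$ and $m=b-z\in\NN^3$. Since $b\notin S$, we have $z\notin S$. Hence $z\in Z$.

Define a graph $\Gamma$ on the vertex set $Z\cup\{*\}$ as follows. Each step leading from an element of $Z$ to an element of $Z$ is an arc. Each step leading from an element of $A\cap T$ to an element $x'\in Z$ is an arc from $*$ to $x'$. The weight of an arc is the weight of its step. We put $\deg *=1$. By Lemma \ref{step}(1), a walk $q$ from $x$ to $x'$ in $\Gamma$ satisfies
\begin{equation}\label{telescope}
|\om(q)|=\len(q)+\deg x-\deg x'.
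\end{equation}

We check the assumptions of Proposition \ref{walks}. If $q$ is a walk from $*$ to $z$, then $z+\om(q)$ is a sum of elements of $A$. If $\om(q)\le m$, then $b=z+m\in S$, a contradiction. This proves (a).

For $i=0,1,2$ we have $b+v_i\in S$ and $[b+v_i]=z$. By Lemma \ref{order}, some sequence of steps leads from $0$ to $z$ with total weight $m+\e_i$. Consider the last point of this sequence which is not in $Z$. It is not $0$, because every step from $0$ leads to $A\cup\{0\}$. So it lies in $A\cap T$. The rest of the sequence is a walk from $*$ to $z$ in $\Gamma$ of weight $\le m+\e_i$. This proves (b).

Let $p,\eta_s,\eta_t$ be given by Proposition \ref{walks}. We claim that every ear $\eta$ of $p$ satisfies
\begin{equation}\label{ear}
\om_i(\eta)-\om_i(\eta^\circ)\le\len(\eta),\qquad i=0,1,2.
\end{equation}
For $i=0$ this follows from Lemma \ref{step}(2). By symmetry, it remains to treat $i=1$.

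Let $\eta$ lead from $x$ to $x'$, and suppose that \eqref{ear} fails for $i=1$. All vertices of $\Gamma$ have degree $1$ or $2$, so \eqref{telescope} gives $|\om(\eta)|\le\len(\eta)+1$. The failure of \eqref{ear} therefore forces
$$\deg x=2,\qquad\deg x'=1,\qquad\om_2(\eta)=0,\qquad\om_1(\eta^\circ)=0.$$
In particular $x\ne*$. Thus $\eta$ and $\eta^\circ$ are both nonempty sequences of steps from $x\in Z$ to $x'\in Z$. We apply Lemma \ref{step}(3) to $\eta^\circ$ with $i=1$ and to $\eta$ with $i=2$. Together with \eqref{cells} and $\deg x'=1$, this gives
$$y_1(x)+y_2(x)\le y_1(x')+y_2(x')\le1,$$
where the first inequality is strict if $x_0<0$. On the other hand, \eqref{cells} and $\deg x=2$ give
$$y_1(x)+y_2(x)=\begin{cases}
2-x_0>1&\text{if }x_0\ge0,\\
2+x_0/\delta\ge1&\text{if }x_0<0.
\end{cases}$$
In both cases we have a contradiction. This proves \eqref{ear}.

By \eqref{telescope}, $\deg z+|\om(p)|=\len(p)+1$. Using \eqref{weight}, \eqref{ear} and \eqref{length}, we obtain
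\begin{align*}
\deg b+3&=\deg z+|m|+3\\
&\le\len(p)+1+\len(\eta_s)+\len(\eta_t)\le|Z|+3.
\end{align*}
By Lemma \ref{count}, $\deg b\le d-c-1$.
\end{proof}

\begin{thm}\label{main}
If $P$ has at most four vertices, then $\reg(R)\le d-c$.
\end{thm}

\begin{proof}
This follows from Proposition \ref{criterion} and Theorem \ref{degree}.
\end{proof}

In particular, the defining ideal of $X$ is generated by binomials of degree at most $d-c+1$. In the rest of the paper we view $A$ again as a subset of $\ZZ^2$.

\begin{cor}\label{sumset}
Assume that $P$ has at most four vertices. For all $n\ge d-|A|+3$, the number $|nA|$ is given by the Hilbert polynomial of $R$, and
$$nA=\bigcap_{v}\big(nv+\langle A-v\rangle\big),$$
where $v$ runs over the vertices of $P$.
\end{cor}

\begin{proof}
We have $d-|A|+3=d-c$. By Theorem \ref{main}, $H^i_\mm(R)_n=0$ for all $i$ and all $n\ge d-c$. The Grothendieck--Serre formula shows that $|nA|=\dim_kR_n$ agrees with the Hilbert polynomial for these $n$.

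The monomials of the vertices of $P$ generate an $\mm$-primary ideal. Hence $H^1_\mm(R)$ is the intersection of the localizations of $R$ at these monomials, modulo $R$. The part of degree $n$ of the localization at the monomial of $v$ has a monomial basis indexed by $nv+\langle A-v\rangle$. So the stated equality is equivalent to $H^1_\mm(R)_n=0$.
\end{proof}

The following example shows that Theorems \ref{degree} and \ref{main}, and the threshold for the formula for $nA$, cannot be improved.

\begin{ex}\label{sharp}
Let $c\ge3$ and $d\ge c+2$ be integers, and put $g=d-c$. Let
$$A=\{(0,0),(1,0),(0,1),(1,1)\}\cup\{(\alpha,0)\mid g+1\le\alpha\le d-1\}.$$
Then $P$ is a trapezoid of normalized area $d$, and $|A|=c+3$. The point $(g,0)$ is not in $(g-1)A$. On the other hand,
\begin{align*}
(g,0)+(0,0)&=g(1,0),\\
(g,0)+(1,0)&=(g+1,0),\\
(g,0)+(\alpha,0)&=(\alpha+1,0)+(g-1)(1,0)\quad\text{for }g+1\le\alpha\le d-2,\\
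(g,0)+(d-1,0)&=(g+1,0)+(d-2,0),\\
(g,0)+(0,1)&=(1,1)+(g-1)(1,0),\\
(g,0)+(1,1)&=(g+1,0)+(0,1).
\end{align*}
Each right-hand side is a sum of at most $g$ elements of $A$. Since $(0,0)\in A$, it lies in $gA$. Thus $(g,0,g-1)$ is a maximal hole of degree $d-c-1$, and $\reg(R)=d-c$.
\end{ex}

\begin{rem}\label{five}
The hypothesis on $P$ provides a triangle $v_0v_1v_2$ whose cone contains $b$ and whose complement in $P$ is at most one further triangle. If $P$ has five or more vertices, there may be points of $A$ beyond two or three sides of every such triangle. The ordering in Lemma \ref{order} would then have to control several coordinates at once, and we do not know how to do this with only $d$ intermediate points. The Eisenbud--Goto bound for these polygons is not settled here.
\end{rem}

\begin{thebibliography}{GGG}

\bibitem[CH]{CH} G. Caviglia and K. Hilmer, Bounds for regularity of toric varieties in terms of multiplicity, arXiv:2610.03368.

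\bibitem[CG]{CG} M. J. Curran and L. Goldmakher, Khovanskii's theorem and effective results on sumset structure, arXiv:2009.02140.

\bibitem[DGS]{DGS} P. Diaconis, R. L. Graham and B. Sturmfels, Primitive partition identities, in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol. 2, J\'anos Bolyai Math. Soc., 1996, 173--192.

\bibitem[EG]{EG} D. Eisenbud and S. Goto, Linear free resolutions and minimal multiplicity, J. Algebra 88 (1984), 89--133.

\bibitem[GGG]{GGG} I. Garc\'ia-Marco, P. Gimenez and M. Gonz\'alez-S\'anchez, Castelnuovo--Mumford regularity of toric varieties with at most one singular point, arXiv:2603.18162.

\bibitem[Go]{Go} R. E. Gomory, Some polyhedra related to combinatorial problems, Linear Algebra Appl. 2 (1969), 451--558.

\bibitem[GSW]{GSW} A. Granville, J. Smith and A. Walker, Improved stability for the size and structure of sumsets, arXiv:2406.03275.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, On a theorem of Castelnuovo, and the equations defining space curves, Invent. Math. 72 (1983), 491--506.

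\bibitem[HK]{HK} J. I. Han and S. Kwak, Surface counterexamples to the Eisenbud--Goto conjecture, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[HH]{HH} J. Herzog and T. Hibi, Castelnuovo--Mumford regularity of simplicial semigroup rings with isolated singularity, Proc. Amer. Math. Soc. 131 (2003), 2641--2647.

\bibitem[HS]{HS} L. T. Hoa and J. St\"uckrad, Castelnuovo--Mumford regularity of simplicial toric rings, J. Algebra 259 (2003), 127--146.

\bibitem[LT]{LT} T. T. G. Lam and N. V. Trung, Buchsbaumness and Castelnuovo--Mumford regularity of non-smooth monomial curves, arXiv preprint, 2021.

\bibitem[La]{La} J.-L. Lambert, Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 39--40.

\bibitem[Laz]{Laz} R. Lazarsfeld, A sharp Castelnuovo bound for smooth surfaces, Duke Math. J. 55 (1987), 423--429.

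\bibitem[MP]{MP} J. McCullough and I. Peeva, Counterexamples to the Eisenbud--Goto regularity conjecture, J. Amer. Math. Soc. 31 (2018), 473--496.

\bibitem[MS]{MS} E. Miller and B. Sturmfels, Combinatorial Commutative Algebra, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[Ni1]{Ni1} M. J. Nitsche, Castelnuovo--Mumford regularity of seminormal simplicial affine semigroup rings, J. Algebra 368 (2012), 345--357.

\bibitem[Ni2]{Ni2} M. J. Nitsche, A combinatorial proof of the Eisenbud--Goto conjecture for monomial curves and some simplicial semigroup rings, J. Algebra 397 (2014), 47--67.

\bibitem[PS]{PS} I. Peeva and B. Sturmfels, Syzygies of codimension 2 lattice ideals, Math. Z. 229 (1998), 163--194.

\bibitem[Sc]{Sc} H. E. Scarf, Production sets with indivisibilities, Part I: Generalities, Econometrica 49 (1981), 1--32.

\bibitem[St]{St} B. Sturmfels, Equations defining toric varieties, arXiv:alg-geom/9610018.

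\end{thebibliography}

\end{document}
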